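\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\B}{\widetilde{B}}
\newcommand{\R}{\widetilde{R}}
\newcommand{\D}{\widetilde{D}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\LB}{\widetilde{\mathit{LB}}}
\newcommand{\LC}{\widetilde{\mathit{LC}}}

\title{A short derivation of the waiting times in queueing networks\\ with a single shared server}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One server attends several queues in cyclic order, each under gated or exhaustive service. Customers enter in Poisson streams and may be sent on to any queue after a service. Boon, van der Mei and Winands found the Laplace-Stieltjes transform of the steady-state waiting time in this network by tracing, for each kind of arrival, all customers who will be served first. We give a short proof of their result that covers every mixture of the two disciplines at once. It rests on two properties of the virtual waiting time: between two tasks of the server its conditional transform is a product, and its path is a sawtooth. The second property also sums the $2N$ terms that describe external customers in a network of $N$ queues, which leads to a formula of Pollaczek-Khinchine type.

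\bigskip\noindent\textbf{Keywords:} polling, customer routing, shared server, virtual waiting time, rate conservation

\bigskip\noindent\textbf{Mathematics Subject Classification:} 60K25, 90B22
\end{abstract}

\section{Introduction}

This paper concerns a network of queues that share one server. The server goes round the queues in a fixed order and needs a switch-over time for each move. External customers arrive in independent Poisson streams, and a customer who has been served either departs or joins one of the queues, according to fixed routing probabilities. Ordinary polling systems, single-server tandem queues and vacation queues with feedback are special cases; see \cite{bmw} for applications. Because of the routing, the total input to a queue is in general not Poisson. The usual passage from queue lengths to waiting times, by the distributional form of Little's Law, is then unavailable.

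The joint queue-length distributions were obtained by Sidi, Levy and Fuhrmann \cite{slf}, and mean delays were studied there and by Hirayama \cite{hirayama}. The waiting-time distribution is due to Boon, van der Mei and Winands \cite{bmw}. For gated service they analyse the cycle time and three kinds of arrival: internal, external during a switch-over, and external during a visit. Each of these four analyses lists the groups of customers and descendants that are served first, and the last two also need the joint law of an elapsed and a residual time. The results for exhaustive service require further case distinctions and are stated without proof. Later papers treat heavy traffic \cite{bmwHT} and shorten the queue-length analysis by balance arguments \cite{bbkm}; both refer to \cite{bmw} for the exact waiting times.

Our contribution is a short proof of the main result of \cite{bmw}, that is, of Theorems 3.6 and 4.1 there, with all the formulas that enter them. We follow a single process, the virtual waiting time $U(t)$ at the queue of interest. A one-step martingale calculation gives its transform whenever the server is between two tasks, and this settles the internal customers. The external customers need no description of the system inside a task: as $U$ has slope $-1$ between arrivals, the integral of $\ee^{-\omega U}$ over a task is determined in expectation by the values at its two ends. No descendant sets, residual times or busy periods are used, and the two disciplines differ only in the choice of index sets. Over a whole cycle the end values telescope. This gives the compact expression \eqref{compact}, which does not appear in \cite{bmw}.

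The ingredients have a history. Our weights are the transforms of the extended service and switch-over times of \cite{bmw}, which reflect the branching structure described by Resing \cite{resing}. Product martingales are a standard tool for branching processes. Writing a waiting time as the residual cycle plus the work that arrived earlier in the cycle is customary in polling; see, e.g., \cite{bbf,bmwHT}. The integration step is the rate-conservation argument behind Tak\'acs' relation between virtual and actual waiting times \cite{takacs,hl,miyazawa}. What we add is their combination for this network.

Section \ref{model} describes the model. Section \ref{main} contains the proof, Section \ref{examples} gives two examples, and Section \ref{discussion} closes with some comments.

\section{Model description and notation}\label{model}

There are $N\ge1$ queues $Q_1,\dots,Q_N$, each served in order of arrival. External customers join $Q_j$ in a Poisson stream of rate $\lambda_j\ge0$. A service at $Q_j$ takes a time $B_j$ with mean $b_j$. Afterwards the customer joins the tail of $Q_l$ with probability $p_{j,l}$, as an \emph{internal} customer, and departs with the remaining probability. A visit $V_j$ to $Q_j$ is followed by a switch-over time $R_j$ with mean $r_j$, and $0<r:=\sum_jr_j<\infty$. Arrival streams, service times, switch-over times and routing decisions are all independent. If $Q_j$ is \emph{gated}, a visit serves the customers present at its start, and later arrivals wait behind a gate. If $Q_j$ is \emph{exhaustive}, a visit lasts until the queue is empty. The waiting time $W_j$ runs from joining $Q_j$ until the start of the ensuing service. We write $\widetilde X(\omega)=\E[\ee^{-\omega X}]$ for a Laplace-Stieltjes transform (LST).

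We assume that every customer eventually departs, so that the equations $\gamma_l=\lambda_l+\sum_j\gamma_jp_{j,l}$ determine the total arrival rates $\gamma_l$. We take these to be positive; a queue with $\gamma_l=0$ is never used and its terms drop out. Let $\rho_j=\gamma_jb_j$ and assume $\rho=\sum_j\rho_j<1$. Like \cite{bmw}, we work in the steady state described in \cite{slf}. There a cycle of the server has mean length $c=r/(1-\rho)$ and contains on average $\gamma_jc$ services at $Q_j$. The mean of a quantity at an \emph{arbitrary} epoch of some kind is its expected sum over such epochs in one cycle, divided by their expected number.

A \emph{period} is a visit or a switch-over. A \emph{task} is a single service or a switch-over. Tasks may have length zero, and simultaneous events are taken in the order in which they occur.

\section{Gated and exhaustive service}\label{main}

Each queue may be gated or exhaustive. After a cyclic renumbering it suffices to find the waiting time at $Q_N$.

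\subsection{The joint queue-length distributions}\label{ql}

Let $\LL=(L_1,\dots,L_N;L_G)$ be the vector of queue lengths. During a visit to a gated queue $Q_j$, the customers behind the gate are counted in $L_G$ and not in $L_j$; at other times $L_G=0$. For $\z=(z_1,\dots,z_N;z_G)$ put $\z^{\LL}=z_1^{L_1}\cdots z_N^{L_N}z_G^{L_G}$. As in \cite{bmw}, $\LB^{(P)}(\z)$ and $\LC^{(P)}(\z)$ denote $\E[\z^{\LL}]$ at the beginning and at the completion of an arbitrary $P$, where $P$ is $V_j$, $R_j$ or a service $B_j$. At a service completion the customer just served is not counted.

The waiting-time LST will be expressed in these known functions. Our proofs use only their definitions, but we recall how they are computed \cite{slf,eisenberg,resing}. Given $j$, let $\hat z_l=z_l$, except that $\hat z_j=z_G$ if $Q_j$ is gated, and put
\[
h_j(\z)=\B_j\Big(\sum_l\lambda_l(1-\hat z_l)\Big),\qquad
g_j(\z)=h_j(\z)\Big(1-\sum_lp_{j,l}(1-\hat z_l)\Big).
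\]
Then $\LC^{(V_j)}(\z)$ is $\LB^{(V_j)}(\z)$ with $z_j$ replaced by the solution in $[0,1]$ of $z_j=g_j(\z)$, and
\[
\LB^{(R_j)}(\z)=\LC^{(V_j)}(z_1,\dots,z_N;z_j),\qquad
\LB^{(V_{j+1})}(\z)=\LB^{(R_j)}(\z)\,\R_j\Big(\sum_l\lambda_l(1-z_l)\Big).
\]
Iteration round the cycle determines these functions. At service epochs,
\begin{equation}\label{eisenberg}
\frac{\LB^{(B_j)}(\z)}{z_j}=\frac{\LC^{(B_j)}(\z)}{h_j(\z)}
=\frac{\LB^{(V_j)}(\z)-\LC^{(V_j)}(\z)}{\gamma_jc\,(z_j-g_j(\z))},
\end{equation}
with the last quotient extended by continuity.

\subsection{Virtual waiting times and cycle times}

We use $0$ as a second name for queue $N$ and label consecutive periods
\[
V_0,\ R_0,\ V_1,\ R_1,\ \dots,\ V_{N-1},\ R_{N-1},\ V_N .
\]
From now on, \emph{the cycle} is this sequence without $V_N$ if $Q_N$ is gated, and without $V_0$ if $Q_N$ is exhaustive. Its visits are indexed by $J=\{0,\dots,N-1\}$ or $J=\{1,\dots,N\}$, respectively. In both cases $V_N$ serves exactly those customers who join $Q_N$ during the cycle, without interruption and in order of arrival. Hence a fictitious customer, or \emph{probe}, placed at the tail of $Q_N$ at an epoch $t$ of the cycle would wait
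\begin{equation}\label{U}
U(t)=v-t+\sum_{n=1}^{n(t)}B_{N,n}.
\end{equation}
Here $v$ is the starting time of $V_N$, $n(t)$ counts the arrivals at $Q_N$ in the cycle so far, and $B_{N,n}$ is the $n$-th service time in $V_N$. The waiting time of a real customer is the value of $U$ just before he joins. We count routing to $Q_1,\dots,Q_{N-1}$ as part of a service task, whereas a customer routed to $Q_N$ joins it immediately \emph{after} the task.

Fix $\omega>0$ and put
\[
H(t)=\ee^{-\omega U(t)},\qquad \beta=\B_N(\omega),\qquad \alpha=\lambda_N(1-\beta).
\]
Note that $0\le H\le1$ and that $\alpha\le\lambda_Nb_N\omega<\omega$.

\paragraph{Weights.}
Let $A_j=\{j+1,\dots,N-1\}$ if $Q_j$ is gated and $A_j=\{j,\dots,N-1\}$ if it is exhaustive. These are the queues in which an arrival during $V_j$ is served before $V_N$. For $j\in J\cup\{N\}$, in decreasing order, define
\begin{equation}\label{x}
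x_j=q_j\B_j(\omega+a_j),\qquad
a_j=\sum_{l\in A_j}\lambda_l(1-x_l),\qquad
q_j=1-\sum_{l\in A_j}p_{j,l}(1-x_l).
\end{equation}
In particular $x_N=\beta$. If $j\in A_j$, then \eqref{x} is an equation for $x_j$ with a unique solution in $[0,1]$. Indeed, its right-hand side maps $[0,1]$ into $(0,1]$, with slope between $0$ and $p_{j,j}+\lambda_jb_j\le p_{j,j}+(1-p_{j,j})\rho_j<1$. For $0\le j\le N$ put
\[
s_j=\sum_{l=j+1}^{N-1}\lambda_l(1-x_l),\qquad y_j=\prod_{l=j}^{N-1}\R_l(\omega+s_l).
\]

A customer whose next service falls in $V_l$, $l\le N$, has \emph{weight} $x_l$; one whose next service comes after $V_N$ has weight $1$. The switch-over $R_l$, $0\le l<N$, has weight $\R_l(\omega+s_l)$. Between two tasks, let $M(t)$ be the product of the weights of the customers present and of the switch-overs still to be made before $V_N$. Explicitly,
\begin{equation}\label{M}
M=y_j\,\z_j^{\LL}\ \text{ in }V_j,\qquad M=y_j\,\z_{j+1}^{\LL}\ \text{ at the beginning of }R_j,
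\end{equation}
where $\z_j=(1,\dots,1,x_j,\dots,x_N;1)$ for $1\le j\le N$ and $\z_0=(x_1,\dots,x_{N-1},x_0;x_N)$.

Consider a task of length $D$. Let $(a,q)=(a_j,q_j)$ if it is a service in $V_j$, and $(a,q)=(s_j,1)$ if it is $R_j$. In either case the weight of the customer or switch-over concerned is $q\D(\omega+a)$. Let $G$ be the product of the weights of the customers who join $Q_1,\dots,Q_{N-1}$ during the task. Given $D$ and the past, the Poisson arrivals contribute $\ee^{-aD}$ to the mean of $G$, and the routing decision contributes $q$. Therefore
\begin{equation}\label{step}
\E\big[\ee^{-uD}G\bigm|\text{past}\big]=q\,\D(u+a),\qquad u\ge0.
\end{equation}

\begin{proposition}\label{product}
At the beginning or end $t$ of any task of the cycle, $\E[H(t)\mid\text{history up to }t]=M(t)$.
\end{proposition}

\begin{proof}
Place a probe at $t$. Let $t_0=t$, and let $t_1,\dots,t_K$ be the ends of the tasks performed before its turn, so that $t_K=t+U(t)$ and $K<\infty$ almost surely. Let $M_n$ be the product of the weights at $t_n$, omitting the customers behind the probe. In $\ee^{-\omega(t_n-t)}M_n$, the next task replaces the factor $q\D(\omega+a)$ by $\ee^{-\omega D}G$. By \eqref{step} with $u=\omega$, this sequence, stopped at $K$, is a bounded martingale. It starts at $M(t)$. It ends at $H(t)$, because nothing is left ahead of the probe at $t_K$ and so $M_K=1$.
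\end{proof}

\paragraph{Cycle times.}
Let $\Delta(\omega)$ be the mean of $H$ at the end of the cycle minus its mean at the start. If $Q_N$ is gated, $U$ starts at the cycle time $C$ and ends at the length of $V_N$. If $Q_N$ is exhaustive, $U$ starts at the intervisit time $I$ and ends at $0$. Thus Proposition \ref{product} and \eqref{M} give
\begin{equation}\label{Delta}
\Delta(\omega)=
\begin{cases}
\widetilde V_N(\omega)-\widetilde C(\omega)=\LB^{(V_N)}(\z_N)-y_0\,\LB^{(V_N)}(\z_0)&\text{if $Q_N$ is gated},\\[1mm]
1-\widetilde I(\omega)=1-y_0\,\LB^{(R_N)}(\z_1)&\text{if $Q_N$ is exhaustive}.
\end{cases}
\end{equation}

\subsection{Waiting-time distributions}

Let $W^I$ and $W^E$ be the waiting times of an arbitrary internal and an arbitrary external customer at $Q_N$.

\paragraph{Internal customers.}
Each of the $\gamma_jc$ services that $V_j$ contains on average sends its customer to $Q_N$ with probability $p_{j,N}$, independently of the vector $\LL$ that he leaves behind. His waiting time is the value of $U$ at the end of that task. By Proposition \ref{product} and \eqref{M} its LST is $y_j\LC^{(B_j)}(\z_j)$. Since $\sum_{j\in J}\gamma_jp_{j,N}=\gamma_N-\lambda_N$,
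\begin{equation}\label{WI}
(\gamma_N-\lambda_N)\,\W^I(\omega)=\sum_{j\in J}\gamma_j\,p_{j,N}\,y_j\,\LC^{(B_j)}(\z_j).
\end{equation}
If there are no internal customers, both sides are read as zero.

\paragraph{External customers.}
We use PASTA in the following form \cite{bremaud,wolff}. Suppose that a Poisson process of rate $\lambda$ is adapted to a filtration $(\mathcal G_t)$, and that its increments after $t$ are independent of $\mathcal G_t$. If $f\ge0$ is adapted and left-continuous, then the expected sum of $f$ over the Poisson points is $\lambda\E\int f(t)\dd t$.

List the service times, routing decisions and switch-over times of each queue in order of use. Let $\mathcal G_t$ be generated by these lists, the initial state and all external arrivals, except those at $Q_N$ after time $t$. The excluded customers queue behind a probe placed at $t$, so $H(t)$ is $\mathcal G_t$-measurable. Taking $f(t)=H(t-)$ on a period $P$ of the cycle and $f=0$ elsewhere, we get
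\begin{equation}\label{pasta}
\E\sum_{\text{external arrivals at $Q_N$ in }P}\ee^{-\omega W}=\lambda_N\,\E\int_PH(t)\dd t .
\end{equation}
So an external customer arriving in $P$ has waiting-time LST $\W^{(P)}(\omega)=\E\int_PH\dd t/\E[P]$, and
\begin{equation}\label{WE}
\W^E(\omega)=\frac1c\,\E\int_{\text{cycle}}H\dd t
=\sum_{j\in J}\rho_j\W^{(V_j)}(\omega)+\sum_{j=0}^{N-1}\frac{r_j}{c}\,\W^{(R_j)}(\omega).
\end{equation}
Periods of mean length zero are omitted, and for $\lambda_N=0$ we take these expressions as definitions. We abbreviate
\[
\widetilde X^{PR}(u,w)=\frac{\widetilde X(u)-\widetilde X(w)}{(w-u)\,\E[X]} .
\]

\begin{proposition}\label{external}
We have
\begin{equation}\label{balance}
(\omega-\alpha)\,\W^E(\omega)=(1-\beta)(\gamma_N-\lambda_N)\,\W^I(\omega)+\Delta(\omega)/c .
\end{equation}
The individual terms of \eqref{WE} are
\begin{align}
\W^{(R_j)}(\omega)&=y_{j+1}\,\LB^{(R_j)}(\z_{j+1})\,\R_j^{PR}(\alpha+s_j,\omega+s_j),\label{WR}\\
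\W^{(V_j)}(\omega)&=y_j\,\frac{q_j}{x_j}\,\LB^{(B_j)}(\z_j)\,\B_j^{PR}(\alpha+a_j,\omega+a_j).\label{WV}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{U}, $H'=\omega H$ between arrivals at $Q_N$. At the arrival of a customer with waiting time $W$ and service time $B$, it drops by $\ee^{-\omega W}(1-\ee^{-\omega B})$. As $B$ is independent of everything that precedes that service, the last factor may be replaced by $1-\beta$ in expectations. Only external customers join $Q_N$ inside a task. So, if $H^-$ and $H^+$ are the values at the beginning and end of a task, \eqref{pasta} gives for each period $P$
\begin{equation}\label{key}
\E\sum_{\text{tasks in }P}(H^+-H^-)=(\omega-\alpha)\,\E\int_PH\dd t .
\end{equation}
All sums are integrable, since $0\le H\le1$ and the mean numbers of tasks and arrivals are finite.

Add \eqref{key} over the cycle. The left-hand side telescopes to $\Delta(\omega)$ plus the expected drops between tasks. These drops are caused by the internal customers and amount to $(1-\beta)(\gamma_N-\lambda_N)c\,\W^I(\omega)$. This proves \eqref{balance}.

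For a single period, Proposition \ref{product} lets us replace $H^\pm$ in \eqref{key} by the corresponding values $M^\pm$. A task replaces the factor $q\D(\omega+a)$ of $M^-$ by $G\beta^n$, where $n$ is the number of external arrivals at $Q_N$ during the task. Given $D$, $\beta^n$ is independent of $G$ and has mean $\ee^{-\alpha D}$. By \eqref{step} with $u=\alpha$, the mean of $G\beta^n$ is therefore $q\D(\alpha+a)$, and \eqref{key} becomes
\[
\E\int_PH\dd t=\frac{\D(\alpha+a)-\D(\omega+a)}{(\omega-\alpha)\,\D(\omega+a)}\ \E\sum_{\text{tasks in }P}M^- .
\]
By \eqref{M}, the last expectation is $y_j\LB^{(R_j)}(\z_{j+1})$ for $P=R_j$ and $\gamma_jc\,y_j\LB^{(B_j)}(\z_j)$ for $P=V_j$. Divide by $r_j$ and by $\gamma_jb_jc$, respectively, and use $y_j=y_{j+1}\R_j(\omega+s_j)$ and $x_j=q_j\B_j(\omega+a_j)$.
\end{proof}

\paragraph{Arbitrary customers.}
The main result now follows.

\begin{theorem}\label{thm}
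For every mixture of gated and exhaustive service, and every $\omega>0$,
\begin{equation}\label{mixture}
\W_N(\omega)=\frac{\gamma_N-\lambda_N}{\gamma_N}\,\W^I(\omega)+\frac{\lambda_N}{\gamma_N}\,\W^E(\omega),
\end{equation}
where $\W^I$ is given by \eqref{WI}, and $\W^E$ by \eqref{WE}, \eqref{WR} and \eqref{WV}. Moreover, with $\Delta$ as in \eqref{Delta},
\begin{equation}\label{compact}
\W_N(\omega)=\frac{\omega\sum_{j\in J}\gamma_j\,p_{j,N}\,y_j\,\LC^{(B_j)}(\z_j)+\lambda_N\Delta(\omega)/c}
{\gamma_N\big(\omega-\lambda_N(1-\B_N(\omega))\big)} .
\end{equation}
\end{theorem}

\begin{proof}
On average, $(\gamma_N-\lambda_N)c$ internal and $\lambda_Nc$ external customers join $Q_N$ per cycle, which gives \eqref{mixture}. Substituting \eqref{balance} and then \eqref{WI} gives \eqref{compact}.
\end{proof}

\begin{remark}
Formula \eqref{mixture}, with its components, is Theorem 3.6 of \cite{bmw} when $Q_N$ is gated and Theorem 4.1 when it is exhaustive. To translate, put $i=N$ and $j=N-k$. In the notation of that paper, for $1\le k\le N$,
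\[
x_j=\B^*_{k-1,i-1}(\omega),\qquad y_j=\prod_{l=0}^{k-1}\R^*_{l,i-1}(\omega),
\]
and $\z_j=\mathbf B^G_{k,i}$ for $0\le k\le N$. (The first two cases in the definition of $\mathbf B^G_{k,i}$ are to be read as $k=0$ and $1\le k<N$, and $\mathbf B'_{0,i}$ replaces $\mathbf B_{0,i}$ if $Q_i$ is exhaustive.) For gated $Q_j$, our recursion \eqref{x} is the one in \cite{bmw}, with $q_j=\widetilde P^*_{k-1,i-1}(\omega)$. For exhaustive $Q_j$, $j<N$, the busy-period definition in \cite{bmw} says that $x_j\in[0,1]$ satisfies
\[
x_j=\Big(1-\sum_{l=j+1}^{N-1}\frac{p_{j,l}}{1-p_{j,j}}(1-x_l)\Big)
\frac{(1-p_{j,j})\B_j(\omega+a_j)}{1-p_{j,j}\B_j(\omega+a_j)} .
\]
Clearing the denominator gives \eqref{x}, so the definitions agree by uniqueness. The separate expressions in \cite{bmw} for arrivals during a gated visit, an exhaustive visit, and the visit to the exhaustive queue $Q_i$ itself are all instances of \eqref{WV}.
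\end{remark}

\section{Applicability of the result}\label{examples}

Two special cases illustrate \eqref{compact} and serve as checks on it.

\paragraph{Example 1: a queue without internal customers.}
If $p_{j,N}=0$ for all $j$, the sum in \eqref{compact} vanishes. For gated and for exhaustive $Q_N$ we obtain, respectively,
\[
\W_N(\omega)=\frac{\widetilde V_N(\omega)-\widetilde C(\omega)}{c\,(\omega-\alpha)}
\qquad\text{and}\qquad
\W_N(\omega)=\frac{1-\widetilde I(\omega)}{c\,(\omega-\alpha)} .
\]
These are the familiar polling formulas. Routing elsewhere in the network affects only the laws of $V_N$, $C$ and $I$.

\paragraph{Example 2: a vacation queue with feedback.}
Take $N=1$, exhaustive service and feedback probability $p$, and drop the subscripts. The queue is empty at the end of a visit, so $\LB^{(V)}(\beta;1)=\R(\alpha)$ and $\LC^{(V)}=1$. From \eqref{eisenberg} and \eqref{compact},
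\[
\W(\omega)=\frac{1-\rho}{\gamma r\,(\omega-\alpha)}
\left[\frac{p\,\omega\,\B(\alpha)\big(1-\R(\alpha)\big)}{(1-p+p\beta)\B(\alpha)-\beta}+\lambda\big(1-\R(\omega)\big)\right].
\]
For exponential services and a deterministic vacation $r\downarrow0$ this tends to $(1-\rho)/(1-\rho\beta)$. That is the value for a one-node Jackson network, where an arriving customer finds a geometric number of others.

\section{Discussion}\label{discussion}

\paragraph{Method.}
The only calculation specific to the branching structure is \eqref{step}. With $u=\omega$ it gives the martingale of Proposition \ref{product}, and with $u=\alpha$ it gives the change in the mean of $H$ across a task. The factors $\R^{PR}$ and $\B^{PR}$ enter \cite{bmw} as joint transforms of elapsed and residual times. Here they arise as difference quotients in \eqref{key}, because their two arguments always differ by $\omega-\alpha$.

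\paragraph{Further research.}
The derivation of \eqref{balance} does not use the weights, which are needed only to evaluate $\W^I$ and $\Delta$. It may therefore be useful in networks where other queues follow a discipline without the branching property, such as limited service. We have not pursued this.

\end{document}
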